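\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{cite}

\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Energy Dependence of Bose-Einstein Correlations\\
and of the \boldmath{$W$} Mass Shift in \boldmath{$e^+e^-\to W^+W^-$}}

\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We calculate analytically how Bose-Einstein (BE) effects between
pions from different $W$'s depend on the collision energy. For isotropic decays,
the density of close pairs and the first-order mass shift of a covariant
momentum-shift model follow exactly from the single-$W$ spectrum.
For any $W$ spin state and any spectrum bounded by a rapidity plateau, the
interference signal is at most of order $\ln s/s^2$, and the mass shift from
a mechanism of finite range is at most of order $1/s$. Both rates are
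attained on the plateau. For a spectrum with realistic multiplicity, the signal
at small $Q$ drops by a factor 30 between 180 and 500~GeV, while more than
40\% of the mass shift survives for every attractive covariant shift of range
below 1~GeV. A vanishing signal therefore does not imply a negligible
mass shift.
\end{abstract}

\noindent Identical pions from the two $W$ decays in
$e^+e^-\to W^+W^-\to 4$~jets can interfere, and this Bose-Einstein (BE) effect
can bias the reconstructed $W$ mass~\cite{ls1,ls2}. The LEP2 experiments found
its strength to be $0.17\pm0.13$ of that predicted by the LUBOEI
momentum-shift model~\cite{lep}. To use this constraint at a future collider,
one needs to know how the effect changes with energy.

The existing answers come from simulations, and they point in different
directions. Chekanov, De~Roeck and De~Wolf~\cite{cdd} found that the LUBOEI
correlation signal is clear at $\sqrt s=180$~GeV and invisible at 500~GeV.
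They inferred that the mass uncertainty at 500~GeV should be negligible.
Khoze and Sj\"ostrand~\cite{ks} instead reported a generator-level shift which
grows with energy, and which levels off near 200~MeV when the separation of
the decay vertices is included. They pointed out that cross-talk becomes rarer
but stronger per affected event, and left open its effect on an observable
mass. On the analytic side, De~Wolf~\cite{dw} expressed the signal through a
momentum-space overlap and noted, without giving a rate, that this overlap
vanishes as $s\to\infty$.

In this paper we derive the energy dependence of both the signal and the mass
shift. We obtain exact formulae for an arbitrary single-$W$ spectrum, together
with upper limits valid for whole classes of models. The tool is the Abel
transform, which is standard in harmonic analysis on hyperbolic
spaces~\cite{koo}; what we need of it is derived below. All numbers we obtain are
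values of closed expressions, and no simulation is used.

We take two on-shell $W$'s of mass $M=80.37$~GeV, with four-velocities
$u_{1,2}=\gamma(1,0,0,\pm\beta)$ and $\gamma=\sqrt s/2M$. Let $p_1$ and $p_2$ be
the momenta of identical pions, of mass $m=0.1396$~GeV, from the first and the
second $W$, and let $Q^2=-(p_1-p_2)^2$. The relative rapidities $\eta$ and $r$
are defined by $u_1\cdot u_2=\cosh\eta$ and $p_1\cdot p_2=m^2\cosh r$, so that
\begin{equation}
\gamma=\cosh\frac\eta2,\qquad
\sinh\eta=2\beta\gamma^2=\frac{\beta s}{2M^2},\qquad
Q=2m\sinh\frac r2,\qquad v\equiv\tanh\frac r2 .
\end{equation}
The mean number of such pairs per event, without cross-talk, is written
$N(Q)\,dQ$. All formulae refer to one pion species. The symbol $\sum$, when it
has no index, denotes the sum over these pairs averaged over events.

Two quantities are studied.

a) Correlation signal. Suppose that cross-talk multiplies the density of
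like-sign inter-$W$ pairs by $1+\delta_I(Q)$~\cite{dw} and leaves the other pair
densities unchanged. For charge-independent spectra, the subtraction~\cite{cdk}
and division~\cite{del} observables used in~\cite{cdd} are then
\begin{equation}
\delta\rho=2\,\delta_I(Q)\,N(Q),\qquad R^*=1+\delta_I(Q).
\label{sig}
\end{equation}
For interference between a direct and an exchange amplitude, the usual
inequality $|2\,{\rm Re}\,{\cal A}_d{\cal A}_x^*|\le|{\cal A}_d|^2+|{\cal A}_x|^2$
gives $|\delta_I|\le1$. Hence $|\delta\rho|\le2N$ for any source size and any
separation of the decay vertices. A small $N$ does not drive $R^*$ to unity; it
removes the pairs needed to measure it. The side effects of LUBOEI on other
pairs~\cite{cdk} are not part of~(\ref{sig}).

b) Mass shift. If cross-talk transfers a four-momentum $K$ from the decay
products of the second $W$ to those of the first, the mean of the two masses
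changes by
\begin{equation}
\delta M=\tfrac12(u_1-u_2)\cdot K=-\beta\gamma K_z .
\label{dm}
\end{equation}
We work to first order in the transfer. The contributions of different pairs
and different species then add.

Let $f(E)=E\,dn/d^3p$ be the pion spectrum in the $W$ rest frame. The equalities
below assume that the two decays are independent and, averaged over events,
isotropic with this spectrum. Jets and correlations within one $W$ are
unrestricted.

The upper limits~(\ref{b1}), (\ref{b2}) and~(\ref{b3}) do not need isotropy.
For a spin state $\varrho$ of the $W$ pair, the joint pion density is
${\rm Tr}[\varrho\,F_1(p_1)\otimes F_2(p_2)]$, where the $F_i$ are positive
$3\times3$ decay matrices. By rotational invariance their eigenvalues depend
only on the rest-frame energy. If $f(E)$ is taken to be the largest eigenvalue
of either matrix, the joint density is at most $f(E_1)f(E_2)$. The isotropic
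result then bounds the sum of any non-negative function of the pair. Each
eigenvalue is at most three times the corresponding spin-averaged spectrum.

\medskip
1) Pair density. Define the even functions
\begin{equation}
A(y)=2\pi m\int_{m\cosh y}^\infty f(E)\,dE,\qquad
H(x)=\int_{-\infty}^\infty A(y)A(x-y)\,dy .
\end{equation}
Then, for all $s$ and $Q$,
\begin{equation}
N(Q)=\frac{Q}{m^2\sinh\eta}\,\bigl[H(\eta-r)-H(\eta+r)\bigr].
\label{N}
\end{equation}

To prove this, consider two velocities with rapidities $y$ and $y'$ in some
frame and with isotropic relative direction. Their relative rapidity $x$ obeys
$\cosh x=\cosh y\cosh y'-\sinh y\sinh y'\cos\theta$. It therefore has density
$\sinh x/(2\sinh y\sinh y')$ on $|y-y'|<x<y+y'$.

Put $u_i\cdot p_i=m\cosh y_i$, $u_1\cdot p_2=m\cosh w$ and $\alpha=-A'$. The
spectrum becomes $dn=2\alpha(y)\sinh y\,dy$. Apply the preceding remark to
$(u_1,p_2)$ in the frame of $u_2$, and then to $(p_1,p_2)$ in the frame of
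$u_1$. The factors $\sinh y_1$, $\sinh y_2$ and $\sinh w$ cancel. With
$\sinh r\,dr=Q\,dQ/m^2$, the pairs are distributed as
\begin{equation}
\frac{Q\,dQ}{m^2\sinh\eta}\;\alpha(y_1)\alpha(y_2)\,dy_1\,dy_2\,dw,\qquad
\begin{array}{l}|w-r|<y_1<w+r,\\ |w-\eta|<y_2<w+\eta .\end{array}
\label{joint}
\end{equation}
The $y_2$ integral gives $A(w-\eta)-A(w+\eta)$. For any odd function $B$,
\begin{equation}
\int_0^\infty B(w)\bigl[A(w-\eta)-A(w+\eta)\bigr]dw
=\int_{-\infty}^\infty B(w)A(\eta-w)\,dw .
\label{odd}
\end{equation}
The $y_1$ integral gives the odd function $B(w)=A(w-r)-A(w+r)$,
and~(\ref{N}) follows.

At threshold, (\ref{N}) reduces to $N=-2QH'(r)/m^2$. The mixed-event
distribution at threshold thus determines the one at every other energy.

Equation~(\ref{N}) also gives a limit for every spectrum. Let
$I=\int dn/|{\bf p}|$, evaluated in the $W$ frame, so that $0\le A\le A(0)=mI/2$.
By~(\ref{odd}), $-H'(x)=\int_0^\infty\alpha(y)[A(y-x)-A(y+x)]\,dy$, and hence
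$|H'|\le A(0)^2$. Since $H$ is even,
\begin{equation}
N(Q)\le\frac{I^2M^2}{\beta s}\,Q\,\min(r,\eta).
\label{b1}
\end{equation}
The constant is optimal. Equality holds for monoenergetic pions with
$2y\ge\eta+r$, for which $A$ is a box and $H$ a triangle.

A faster decrease follows if the spectrum lies below a rapidity plateau,
\begin{equation}
f(E)\le f_0(E)=\frac{\nu}{2\pi E^2}.
\label{env}
\end{equation}
The spectrum $f_0$ has $dn/dy=2\nu\tanh^2y$. Any bounded spectrum with an end
point satisfies~(\ref{env}) for some $\nu$. For $f_0$ one has $A=\nu\sech y$ and
$H=2\nu^2h$, where $h(x)=x/\sinh x$. Therefore
\begin{equation}
N(Q)\le\frac{2\nu^2Q\,[h(\eta-r)-h(\eta+r)]}{m^2\sinh\eta}
\;\simeq\;\frac{16\nu^2Q\sinh r}{m^2}\,\frac{M^4}{s^2}\ln\frac{s}{M^2},
\label{b2}
\end{equation}
where the last form holds for $s\to\infty$ at fixed $Q$. Equality holds for
$f=f_0$. This turns the phase-space explanation proposed in~\cite{cdd} into a
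quantitative law.

\medskip
2) Upper limit on the mass shift. We now need the pair density weighted with
energy. It is governed by a second function,
\begin{equation}
G(z)=\int_{-\infty}^\infty A\Bigl(\frac x2+t\Bigr)A\Bigl(\frac x2-t\Bigr)
\cosh t\;dt,\qquad z=\cosh\frac x2 .
\label{G}
\end{equation}
Write $z_\pm=\cosh[(\eta\pm r)/2]=\gamma\cosh(r/2)(1\pm\beta v)$ and
$G_\pm=G(z_\pm)$. We claim that
\begin{equation}
\frac{d}{dQ}\sum u_1\cdot(p_2\pm p_1)=\frac{Q\,T_\pm}{m\sinh\eta},\qquad
T_\pm=(z_+\pm z_-)(G_-\mp G_+)\pm2\int_{z_-}^{z_+}G\,dz .
\label{T}
\end{equation}

Indeed, $u_1\cdot(p_2\pm p_1)=m(\cosh w\pm\cosh y_1)$. After an integration by
parts, the $y_1$ integral in~(\ref{joint}) gives $m$ times the odd function
\begin{align*}
B_\pm(w)={}&[\cosh w\pm\cosh(w-r)]A(w-r)-[\cosh w\pm\cosh(w+r)]A(w+r)\\
&\pm\int_{-r}^rA(w-t)\sinh(w-t)\,dt .
\end{align*}
The product $A(w-t)A(\eta-w)$ is symmetric about $w=(\eta+t)/2$. For any
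linear combination $L(w)$ of $e^w$ and $e^{-w}$, it follows that
\[
\int_{-\infty}^\infty A(w-t)A(\eta-w)L(w)\,dw
=L\Bigl(\frac{\eta+t}2\Bigr)\,G\Bigl(\cosh\frac{\eta-t}2\Bigr).
\]
Insert $B_\pm$ in~(\ref{odd}) and use this identity. The first two terms,
with $t=r$ and $t=-r$, give $(z_+\pm z_-)(G_-\mp G_+)$. The last one gives
$\pm\int_{\eta-r}^{\eta+r}\sinh(x/2)\,G\,dx=\pm2\int G\,dz$. This
proves~(\ref{T}).

On the plateau, the integrand of~(\ref{G}) is $\nu^2\cosh t/(z^2+\sinh^2t)$.
Thus
\begin{equation}
G=\frac{\pi\nu^2}{z},\qquad
T_\pm=4\pi\nu^2\Bigl[\frac{\beta v}{1-\beta^2v^2}\pm\artanh\beta v\Bigr].
\label{T0}
\end{equation}

Let $U=(p_1+p_2)/(2m\cosh\frac r2)$ be the four-velocity of the pair. We say
that a mechanism has finite range if each pair contributes at most
$\kappa(Q)\,U\cdot(u_1+u_2)/2$ to $|\delta M|$, where $\kappa$ does not depend
on $s$ and $\int\kappa Q^2dQ<\infty$. By~(\ref{dm}), the bound on a pair holds
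whenever its transfer obeys $|K^0|+|{\bf K}|\le\kappa(Q)$ in the pair rest frame.
The transfer may otherwise depend on the whole event. For every such mechanism
and every spectrum obeying~(\ref{env}),
\begin{equation}
|\delta M|\le\frac{4\pi\nu^2M^2}{m^3s}\int_0^\infty\kappa(Q)\,Q^2\,dQ .
\label{b3}
\end{equation}
To see this, replace $f$ by $f_0$ and use the symmetry between the two $W$'s.
Then~(\ref{T}) gives
$|\delta M|\le\int\kappa\,Q\,T_+\,dQ/(2m^2\cosh\frac r2\,\sinh\eta)$. Since
$\artanh x\le x/(1-x^2)$, we have
$T_+\le8\pi\nu^2\beta v/(1-v^2)=4\pi\nu^2\beta\sinh r$, which
yields~(\ref{b3}).

\medskip
3) Shifts in the pair rest frame. Following the idea of~\cite{ls1}, let each
pair be pulled together in its rest frame by $\delta Q=-2c(Q)Q$. The function
$c\ge0$ has bounded support and does not depend on $s$. The energy which each
pion loses in that frame is returned to other hadrons of its own $W$. This rule
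is covariant and conserves four-momentum. Its net transfer is
$K=c(Q)(p_2-p_1)$, so it has finite range with $\kappa=cQ$. It also moves
$2cQN(Q)$ pairs from above to below a given $Q$, so its direct signal is again
proportional to $N$.

By symmetry, $\delta M=\sum c\,u_1\cdot(p_2-p_1)$. For an arbitrary spectrum,
(\ref{T}) then gives
\begin{equation}
\delta M=\int c(Q)S(Q)\,dQ,\qquad
S=\frac{Q\,T_-}{m\sinh\eta},\qquad
T_-=\int_{z_-}^{z_+}(z-z_-)(z_+-z)\,G''(z)\,dz .
\label{S}
\end{equation}
The last form follows by two integrations by parts. In particular, the shift is
non-negative whenever $G$ is convex. On the plateau, expanding~(\ref{T0}) gives
\begin{equation}
S(Q)=\beta^2(1-\beta^2)\,\frac{2\pi\nu^2Q}{m}
\sum_{j=1}^\infty\frac{2j}{2j+1}\,\beta^{2j-2}v^{2j+1}.
\label{S0}
\end{equation}

All terms are positive. Hence $\delta M/[\beta^2(1-\beta^2)]$ increases with
$s$, whatever the shape of $c$. This has three consequences on the plateau.
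The shift vanishes at threshold and grows at least up to
$\sqrt s=2\sqrt2M=227$~GeV. The product $s\,\delta M$ tends to a positive limit,
so the power in~(\ref{b3}) is optimal. Finally, $\beta^2(1-\beta^2)$ equals
$0.1615$ at 180~GeV and $0.0927$ at 500~GeV, so that
\begin{equation}
\delta M(500~{\rm GeV})\ge0.573\;\delta M(180~{\rm GeV}).
\label{r0}
\end{equation}

The plateau extends to infinite energy. To show that this is not the cause
of~(\ref{r0}), we also solve the case
\begin{equation}
f(E)=\frac{\nu}{2\pi E^2}\,\frac{1+3E^2/\Lambda^2}{(1+E^2/\Lambda^2)^2},
\qquad\Lambda=m\sinh Y .
\label{real}
\end{equation}
Its multiplicity is $2\nu Y\tanh Y$ and its total energy is
$\pi m\nu(2\cosh Y-1-\sech Y)$. We choose $\nu=1.08$ and $\cosh Y=19$. This
gives 15.7 charged pions per $W$, as measured~\cite{mult}, carrying 35~GeV.
The shape is an example and has not been fitted to data.

For this spectrum $A=\nu\sum_ib_i\sech(y-\theta_i)$, with $\theta_i=(0,Y,-Y)$
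and $b_i=(1,-\frac1{38},-\frac1{38})$. Shifting the integration variable in each
term gives
\begin{align}
H&=2\nu^2\sum_{i,j}b_ib_j\,h(x-\theta_i-\theta_j),\label{Hr}\\
G&=\pi\nu^2\sum_{i,j}b_ib_j\cosh\frac{\theta_i-\theta_j}2\,
\sech\frac{x-\theta_i-\theta_j}2\nonumber\\
&=\frac{\pi\nu^2}{38}\Bigl[\frac{39}z-\frac{40z}{z^2+9}+\frac z{z^2+360}\Bigr].
\label{Gr}
\end{align}
The resulting energy dependence is shown in Table~\ref{tab}. Between 180 and
500~GeV the tabulated pair densities fall by factors of 8 to 30, while the mass
shift changes by factors of 0.7 to 1.9. For the absolute scale, at 500~GeV one
has $N(2m)=1.0$~GeV$^{-1}$, $S(2m)=0.78$ and $S(4m)=6.4$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|ccc|ccc}
\hline
 &\multicolumn{3}{c|}{pair density $N(Q)$}&\multicolumn{3}{c}{mass shift $S(Q)$}\\
$\sqrt s$ (GeV)&$Q\to0$&$Q=2m$&$Q=4m$&$Q\to0$&$Q=2m$&$Q=4m$\\
\hline
250 &0.35  &0.45  &0.59 &1.6 &2.1 &2.5\\
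500 &0.032 &0.059 &0.13 &0.69&1.1 &1.9\\
1000&0.0020&0.0051&0.016&0.13&0.25&0.58\\
\hline
\end{tabular}
\end{center}
\caption{Expressions~(\ref{N}) and~(\ref{S}) for the spectrum~(\ref{real}),
divided by their values at $\sqrt s=180$~GeV.}
\label{tab}
\end{table}

For this spectrum, every $c\ge0$ which vanishes above $Q=1$~GeV satisfies
\begin{equation}
\delta M(500~{\rm GeV})\ge0.43\;\delta M(180~{\rm GeV}).
\label{r1}
\end{equation}
For the proof, write $G''=2\pi\nu^2\Phi(z)/z^3$, so that $\Phi=1$ on the
plateau. From~(\ref{Gr}),
\[
38\,\Phi(z)=39+40\,\phi(z^2/9)-\phi(z^2/360),\qquad
\phi(x)=\frac{x^2(3-x)}{(1+x)^3}.
\]
Since $\phi'=6x(1-x)/(1+x)^4$, we have $-1<\phi\le\frac14$. Thus
$1+\frac{40}{38}\phi(z^2/9)\le\Phi\le\frac{50}{38}$, and at 180~GeV $S$ is at
most $50/38$ times its plateau value. At 500~GeV, $S$ is at least its plateau
value provided that
\[
J(z_-,z_+)\equiv\int\chi(z)\,\frac{2\phi(z^2/9)}{z^3}\,dz
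=\ln\frac{z_+^2+9}{z_-^2+9}
-(z_+-z_-)\Bigl[\frac{z_-}{z_-^2+9}+\frac{z_+}{z_+^2+9}\Bigr]
\]
is non-negative. Here $\chi=(z-z_-)(z_+-z)$ on $[z_-,z_+]$ and $\chi=0$ outside.

The function $\phi(z^2/9)$ changes sign once, from positive to negative, at
$z_0=\sqrt{27}$. If $J\ge0$ for an interval containing $z_0$, it remains
non-negative when the end points are lowered. This is clear if the new interval
lies below $z_0$. Otherwise let $\tilde\chi$ be the new weight and
$\ell=\tilde\chi(z_0)/\chi(z_0)$. The ratio $\tilde\chi/\chi$ is non-increasing
on the old interval, so $(\tilde\chi-\ell\chi)\phi(z^2/9)\ge0$ everywhere and
$\tilde J\ge\ell J$.

At 500~GeV one has $z_-\le3.12$ and $z_+\le7.35$ for $Q\le2m$. For
$2m\le Q\le1$~GeV one has $z_-\le1.46$ and $z_+\le22.2$. Both
$J(3.12,7.35)=0.015$ and $J(1.46,22.2)=0.17$ are positive. Combining this
with~(\ref{r0}) gives the factor $0.573\times38/50>0.43$, as claimed.

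\medskip
4) Shifts in the centre-of-mass frame. LUBOEI itself conserves the
three-momentum of a pair in the collision frame:
$\delta{\bf p}_1=-\delta{\bf p}_2=\tilde c\,({\bf p}_2-{\bf p}_1)$~\cite{ls2}.
Let $\omega_i$ be the pion energies in this frame and
$\Omega=\omega_1+\omega_2$. The mass-shell conditions give
$\delta\Omega=-\tilde c\,\Omega Q^2/(2\omega_1\omega_2)$, and
$\delta(Q^2)=2\Omega\,\delta\Omega$. Requiring again $\delta Q=-2cQ$, we find
\[
\tilde c=4c\,\omega_1\omega_2/\Omega^2,\qquad\delta\Omega=-2cQ^2/\Omega .
\]

The original algorithm restores the energy by multiplying all three-momenta by
$1+\xi$. Here $\xi=-\zeta\,\delta\Omega/\sqrt s$ and
$\zeta=\sqrt s/\sum_a({\bf p}_a^2/\omega_a)$, with $a$ running over all
particles. The Cauchy-Schwarz inequality and $\sum_a|{\bf p}_a|\ge\beta\sqrt s$
give $1\le\zeta\le\beta^{-2}$ in every event. The rescaling adds
$\xi\beta\sqrt s/2$ to $K_z$, so that
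\begin{equation}
\delta M=\sum\Bigl[\beta\gamma\,\tilde c\,q_z
-\zeta\beta^2\gamma\,\frac{cQ^2}{\Omega}\Bigr],\qquad q=p_1-p_2 .
\label{lub}
\end{equation}
If the energy is instead restored without changing the three-momentum of either
$W$, the same formula holds with $\zeta=0$. Since $\tilde c\le c$,
$|q_z|\le QU^0$ and $Q\le\Omega$, each term is at most $cQ\gamma U^0$ in modulus.
The limit~(\ref{b3}) therefore applies with $\kappa=2cQ$.

We evaluate~(\ref{lub}) on the plateau, to leading order for a function $c$
concentrated at $Q\ll m$. Put $\mu=(\pi\nu^2/6m^4)\int cQ^4dQ$. Because
$\tilde c=c\,[1+O(v^2)]$, the first term equals $\mu\beta^2/\gamma^2$
by~(\ref{S0}). In the second term the two pions have a common momentum
${\bf p}$. The pairs are distributed as
\begin{equation}
f_0(u_1\cdot p)f_0(u_2\cdot p)\,\frac{d^3p}{\omega}\,\frac{4\pi Q^2dQ}{m}
=\frac{\nu^2Q^2dQ}{\pi m\gamma^4}\,
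\frac{d^3p}{\omega\,(\omega^2-\beta^2p_z^2)^2}.
\label{close}
\end{equation}
Set $m_T^2=m^2+p_T^2$ and $p_z=m_T\sigma$. The sum of $1/\omega$ over these
pairs is $\nu^2Q^2dQ/(\pi m)$ times the product of
\[
\int\frac{d^2p_T}{m_T^5}=\frac{2\pi}{3m^3}\qquad\hbox{and}\qquad
\int_{-\infty}^\infty\frac{d\sigma}{(1+\sigma^2)(\gamma^2+\sigma^2)^2}
=\frac{\pi(1+2\gamma)}{2\gamma^3(1+\gamma)^2}.
\]
With $\zeta$ now denoting a weighted mean over events, this gives
\begin{equation}
\delta M=\mu\,\frac{\beta^2}{\gamma^2}
\Bigl[1-\zeta\,\frac{1+2\gamma}{(1+\gamma)^2}\Bigr].
\end{equation}
For the original algorithm, the bounds on $\zeta$ imply
$\delta M\le0.046\,\mu$ at 180~GeV and $\delta M\ge0.048\,\mu$ at 500~GeV. Over
the same interval the pair density~(\ref{b2}) falls by a factor 30.

So far each pion has been assigned to its parent $W$. A mass which needs no such
label is obtained by dividing the event into hemispheres along the $W$ axis:
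$M_h^2=s/4-P_h^2$, with $P_h=\frac12\sum_a|p_{az}|$. We linearise it at the
nominal $W$ momentum, $\delta M_h=-\beta\gamma\,\delta P_h$, as is appropriate
for well separated $W$'s.

A pair shift changes $P_h$ only if the two pions lie in opposite hemispheres, and
then by $-\tilde c\,|q_z|$. This requires $|p_z|<|q_z|/2$. At $p_z=0$ one has
$\langle q_z^2\rangle=Q^2/3$, and~(\ref{close}) gives
$2\nu^2Q^2dQ/(3m^4\gamma^4)$ pairs per unit $p_z$. The rescaling acts as before,
with $\zeta$ replaced by $\zeta_h=2\zeta P_h/(\beta\sqrt s)$, which lies between
1 and $\beta^{-3}$. Hence
\begin{equation}
\delta M_h=\mu\Bigl[\frac{4\beta}{3\pi\gamma^3}
-\zeta_h\,\frac{\beta^2(1+2\gamma)}{\gamma^2(1+\gamma)^2}\Bigr].
\end{equation}
At 500~GeV this gives $\delta M_h\le-0.026\,\mu$. The observable shift is thus
comparable to $\delta M$ and has the opposite sign, a possibility raised
in~\cite{ks}. Asymptotically it falls as $s^{-3/2}$.

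\medskip
5) Long-range tail. The shift equation of LUBOEI~\cite{ls2} reads
\[
\int_0^Q\frac{t^2dt}{\sqrt{t^2+4m^2}}
=\int_0^{Q+\delta Q}\frac{f_2(t)\,t^2dt}{\sqrt{t^2+4m^2}},
\]
where $f_2$ is the input correlation function. At large $Q$ it gives
\[
\delta(Q^2)\to-\Delta,\qquad
\Delta=2\int_0^\infty\frac{[f_2(t)-1]\,t^2dt}{\sqrt{t^2+4m^2}} .
\]
Unless $\Delta=0$ or the shift is cut off, $c\simeq\Delta/4Q^2$ and the
integral in~(\ref{b3}) diverges.

To find the effect of this tail, let $s\to\infty$ at fixed momenta $p_i^*$ in
the $W$ frames. Put $k_1=E_1+p^*_{1z}$ and $k_2=E_2-p^*_{2z}$. Then
$\omega_i\simeq\gamma k_i$, $q_z\simeq\Omega$ and $Q^2\simeq4\omega_1\omega_2$.
These relations are uniform for any spectrum with an end point.
Equation~(\ref{lub}) gives
\begin{equation}
\delta M\;\longrightarrow\;(1-\zeta)\,\frac\Delta4\sum\frac1{k_1+k_2}.
\label{tail}
\end{equation}
For global rescaling $\zeta\to1$ and the limit vanishes. For $\zeta=0$ a constant
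shift remains, although no pair is left at any fixed $Q$.

By~(\ref{b3}), a mechanism of finite range cannot behave in this way. The
constant in~(\ref{tail}) comes entirely from pairs with $Q$ proportional to $\sqrt s$,
far outside the BE peak. It is a possible origin of the persistent shift reported
in~\cite{ks}, but we have not established this for the program used there.

\medskip
In conclusion, the loss of the inter-$W$ signal seen in~\cite{cdd} has a general
kinematic origin. The density of close pairs is given by~(\ref{N}), and it is
bounded by~(\ref{b1}) and~(\ref{b2}) for any spin state. The mass shift obeys a
different law. For mechanisms of finite range it must eventually decrease, but it
can fall as slowly as $1/s$, and in the models solved here it is of the same order
at 500~GeV as at LEP2. The comparisons between energies assume isotropic decays
and an energy-independent $c(Q)$. They are of first order in the shifts, and do
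not include vertex separation, jet finding or detector effects. Within these
assumptions, they show that the absence of a correlation signal at a linear
collider is not sufficient to neglect the BE uncertainty on the $W$ mass. The
strength of the effect is better constrained near threshold, where close pairs
are abundant, and then carried to higher energy with~(\ref{S}) or~(\ref{lub}).

\end{document}
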